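\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title[Sharp exponents in the uniform Lang--Trotter problem]{The Cartier operator and sharp exponents in the uniform Lang--Trotter problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cartier operator on the de Rham cohomology of an elliptic curve over $\F_p$ is described by two residues, one of which is the trace of Frobenius. We prove unconditionally that, for any elliptic curve over a number field, these residues take prescribed values at only $O(\sqrt{x})$ primes of degree one and norm at most $x$. The bound is uniform in the curve, the field and the values, and is then optimal up to a factor $\log x$. We also show that the corresponding uniform bound for the trace alone is false. There are non-CM elliptic curves, with $j$-invariant of height at most $1$, over number fields $K$ with $[K:\Q]\,x^{3/4-o(1)}$ supersingular primes of norm at most $x$. Thus the exponent $3/4$ of Elkies is the true exponent of the uniform problem.
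\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and let $a_\p$ be its trace of Frobenius at a prime $\p$ of good reduction. For $a\in\Z$, let $\pi_E(x,a)$ count the good primes of degree one and norm at most $x$ with $a_\p=a$. If $K=\Q$, the numbers $a_p$ are Fourier coefficients of a newform of weight $2$. If moreover $E$ has no complex multiplication (CM), Lang and Trotter \cite{LT} predicted an asymptotic formula which implies
\begin{equation}\label{eq:LT}
\pi_E(x,a)\ll_{E,a}\frac{\sqrt{x}}{\log x}.
\end{equation}

Most work on \eqref{eq:LT} rests on the Chebotarev density theorem. The bounds of Serre \cite{Ser}, Wan \cite{Wan} and V. K. Murty \cite{Mur} were sharpened by Thorner and Zaman \cite{TZ} to $O(x(\log\log x)^2/(\log x)^2)$, and Hu, Iyer and Shashkov \cite{HIS} supplied explicit constants. Under the generalized Riemann hypothesis (GRH), Murty, Murty and Saradha \cite{MMS} reached the exponent $4/5$. Zywina \cite{Zyw} (for $a=0$) and Rouse and Thorner \cite{RT} (under GRH for symmetric powers) obtained $O(x^{3/4}/\sqrt{\log x})$. The zero-free half-planes announced in 2026 \cite{OA1,Liu} make the Chebotarev approach unconditional with a smaller power saving; see \cite{FSW} for the density theorem. By a different route, Elkies and M. R. Murty \cite{Elk} deduced from a theorem of Kaneko \cite{Kan} that, unconditionally,
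\begin{equation}\label{eq:Elkies}
\pi_E(x,0)\ll_E x^{3/4}.
\end{equation}
No exponent below $3/4$ is known, even under GRH.

We show that the exponent $1/2$ can be reached if one prescribes the whole de Rham matrix of Frobenius modulo $\p$. Write
\[
E:\ Y^2=f(X)=X^3+AX+B,\qquad \omega=\frac{dX}{2Y},\qquad \eta=X\omega .
\]
Call a prime $\p$ of $K$ \emph{admissible} if its norm is a prime $p\ge5$, the numbers $A,B$ are $\p$-integral, and $4A^3+27B^2$ is a $\p$-unit. For such $\p$, let $\alpha_\p,\beta_\p\in\F_p$ be the coefficients of $X^{p-1}$ and $X^{p-2}$ in $f(X)^{(p-1)/2}$. The Cartier operator sends $\omega$ to $\alpha_\p\omega$ and $\eta$ to $\beta_\p\omega$, and $\alpha_\p\equiv a_\p \pmod p$. Up to normalization, $\alpha_\p$ and $\beta_\p$ are the values at $(E,\omega)$ of the Eisenstein series $E_{p-1}$ and $E_{p+1}$ \cite{Katz}. For $a,b\in K$, put
\[
\pi_E(x;a,b)=\#\{\p\text{ admissible}:\ \mathrm{N}\p\le x,\ \alpha_\p\equiv a,\ \beta_\p\equiv b \pmod\p\},
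\]
where the congruences include the requirement that $a,b$ be $\p$-integral. Let $h$ denote the absolute logarithmic Weil height.

\begin{thm}\label{thm:sqrt}
Let $E$ be any elliptic curve as above, let $a,b\in K$, and put $H=h(1:A:B:a:b)$. For $x\ge2$,
\[
\pi_E(x;a,b)\ll [K:\Q]\,\sqrt{x}\,\Big(1+\frac{H}{\log x}\Big).
\]
The implied constant is absolute and effective.
\end{thm}

\begin{remark}
The theorem is optimal up to a factor $\log x$. The curve $Y^2=X^3+X$ has $\beta_p=0$ whenever $p\equiv1\pmod4$. Hence some integer $a$ with $|a|\le2\sqrt x$ has $\pi_E(x;a,0)\gg\sqrt x/\log x$. For a fixed non-CM curve, one expects $\pi_E(x;a,b)$ to be bounded.
\end{remark}

The residue $\beta_\p$ has no known description by Galois representations, and the proof uses no $L$-functions. Let $G$ be the universal vector extension of $E$. Modulo $\p$, the Verschiebung lifts to a map $E\to G$, whose graph is a complete curve in the threefold $E\times G$ with tangent direction $(1,\alpha_\p,\beta_\p)$. For each counted prime, this curve osculates one fixed transcendental leaf. That forces a high power of $\p$ to divide a nonzero determinant of controlled height.

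The closest earlier method is the algebraization technique of the Chudnovskys \cite{CC} and Bost \cite{Bost}, which treats sets of primes of large density. Exploiting the contact of a Frobenius graph with a fixed curve is Stepanov's idea \cite{Bom}. We use Laurent's interpolation determinants \cite{Lau}, with rows selected by a weighted order as in \cite{OA2}. Our zero estimate follows the pattern of Philippon \cite{Phi}.

Theorem \ref{thm:sqrt} has the following elementary consequence. We know of no earlier power saving in the case $p\equiv3\pmod4$.

\begin{cor}\label{cor:fact}
For every $c\in\Q$, there are $O_c(\sqrt x)$ primes $p\le x$ with $\lfloor p/4\rfloor!\equiv c\pmod p$.
\end{cor}

One would like to remove the condition on $\beta_\p$ when $E$ has no CM. The argument behind \eqref{eq:Elkies} gives a bound of the same uniform shape, with a larger exponent.

\begin{thm}[after Elkies and Murty]\label{thm:upper}
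If $E/K$ has no CM, then for $x\ge2$, with an absolute implied constant,
\[
\pi_E(x,0)\ll[K:\Q]\,x^{3/4}\Big(1+\frac{h(j_E)}{\log x}\Big).
\]
\end{thm}

The heuristics of Lang and Trotter suggest that $3/4$ should be replaceable by $1/2$. Our second main result is that it cannot be lowered at all.

\begin{thm}\label{thm:lower}
For every sufficiently large $x$, there is a non-CM elliptic curve $E$ over the number field $K=\Q(j_E)$ such that $h(j_E)\le1$ and
\[
\pi_E(x,0)\gg[K:\Q]\,\frac{x^{3/4}}{(\log x)^3}.
\]
\end{thm}

\begin{remark}
The curve in Theorem \ref{thm:lower} depends on $x$, so \eqref{eq:LT} is not contradicted. Nor do we improve the known bounds for $\pi_E(x,a)$ for a fixed curve. Theorem \ref{thm:lower} shows that no argument can lower the exponent in \eqref{eq:Elkies} if, like the proofs of Theorems \ref{thm:sqrt} and \ref{thm:upper}, it gives a bound linear in $[K:\Q]$ that depends on $E$ only through its height.
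\end{remark}

\subsection*{Outline of the paper}
Section \ref{sec:prelim} constructs $G$ and the lift of the Verschiebung, and collects facts on supersingular curves. Section \ref{sec:reduce} reduces Theorem \ref{thm:sqrt} to the existence of one highly divisible algebraic number. Section \ref{sec:zero} introduces a space of auxiliary functions and bounds their order of vanishing. Section \ref{sec:div} proves that their leading coefficients are divisible by the counted primes. Section \ref{sec:det} completes the proof of Theorem \ref{thm:sqrt} and deduces Corollary \ref{cor:fact}. Section \ref{sec:ss} proves Theorems \ref{thm:upper} and \ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Implied constants are absolute unless indicated otherwise. For a polynomial $P$, let $\|P\|$ be the sum of the absolute values of its coefficients.

The function $t=-X/Y$ is a parameter at the origin of $E$. The expansions of $X$, $Y$ and $\omega$ in $t$ have coefficients in $\Z[A,B]$. Let $\wp,\zeta,\sigma$ be the Weierstrass functions with $g_2=-4A$ and $g_3=-4B$, so that $X=\wp(z)$, $2Y=\wp'(z)$ and $\omega=dz$. The function $\sigma$ is entire in $(z,A,B)$. By Weierstrass's recursion, $\sigma^{(n)}(0)$ is a polynomial in $\Z[A,B]$ of degree at most $n$.

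\subsection{The vector extension}
We work over the ring $\Z[1/6,A,B,1/(4A^3+27B^2)]$ and its specializations. Put $U=E\setminus\{XY=0\}$, an open neighborhood of the zero section. Let $G\to E$ be the $\mathbb{G}_a$-torsor obtained by gluing $(E\setminus0)\times\mathbb{A}^1$, with fiber coordinate $\xi$, to $U\times\mathbb{A}^1$, with fiber coordinate $\xi_0$, by
\[
\xi_0=\xi-1/t .
\]
The origin of $G$ is the point over $0$ with $\xi_0=0$. Since $d(1/t)+\eta$ is regular at $t=0$, the form
\[
\kappa=d\xi+\eta
\]
is regular on $G$. The forms $\omega,\kappa$ trivialize the cotangent bundle of $G$. Over a field, $G\to E$ has no section, since a section would give a function on $E$ with exactly one pole, a simple one.

Over $\C$, the map $(w,v)\mapsto(X,Y,\xi)=(\wp(w),\wp'(w)/2,\zeta(w)+v)$ uniformizes $G$, and $\kappa=dv$. Its periods form a group of rank two, which spans $\C^2$ by Legendre's relation. Thus $G(\C)$ is biholomorphic to $(\C^\times)^2$. In particular, it contains no compact curve.

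\begin{lem}\label{lem:lift}
Let $\p$ be admissible. Over $\F_p$ there is a morphism $\phi:E\to G$, preserving origins and lying over an isogeny $E\to E$ of degree $p$, such that
\[
\phi^*\omega=\alpha_\p\omega,\qquad \phi^*\kappa=\beta_\p\omega .
\]
Moreover $(\alpha_\p,\beta_\p)\ne(0,0)$.
\end{lem}

\begin{proof}
Work first over $\F_p[A,B,1/(4A^3+27B^2)]$ with $A,B$ indeterminates. Let $\alpha,\beta$ be the coefficients of $X^{p-1},X^{p-2}$ in $f^{(p-1)/2}$. The Verschiebung $V:E^{(p)}\to E$ satisfies $V^*\omega=\alpha\omega^{(p)}$, since $\alpha$ is the Hasse invariant. The map $V^*$ on $H^1(E,\OO_E)$ is the tangent map of the dual isogeny, which is Frobenius, so it is zero. Hence $V$ lifts to $\phi:E^{(p)}\to G$. After a translation in the fibers, $\phi$ preserves origins. Write $\phi^*\kappa=c\,\omega^{(p)}$ with $c$ in the base ring.

The polynomial $(\alpha X-\beta)f^{(p-1)/2}$ has degree less than $2p-1$ and no term in $X^{p-1}$. Therefore
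\[
\alpha\eta-\beta\omega=\frac{(\alpha X-\beta)f^{(p-1)/2}\,dX}{2Y^p}
\]
is exact. Its pullback by $V$ differs from $\alpha(c-\beta)\omega^{(p)}$ by the exact form $\alpha\,d(\phi^*\xi)$. The generic curve is ordinary, so $\alpha\ne0$ and $\omega^{(p)}$ is not exact. Thus $c=\beta$. Now specialize to $\F_p$, where $E^{(p)}=E$.

If $\alpha_\p=\beta_\p=0$, then $d\phi=0$, so $\phi=\psi\circ\mathrm{Frob}$ for some $\psi:E\to G$. This $\psi$ lies over an isogeny of degree one and yields a section of $G\to E$, which is impossible.
\end{proof}

For $n\ge0$, define
\[
\Theta_n(w,v)=(\partial_w+v)^n\sigma(w)=\partial_s^n\big(e^{sv}\sigma(w+s)\big)\big|_{s=0}.
\]

\begin{lem}\label{lem:theta}
The function $\theta_n=\Theta_n/\sigma(w)$ lies in $\Z[A,B,X,Y,\xi]$ and is monic of degree $n$ in $\xi$. On $G$ it has at most a simple pole along the fiber over the zero section, and no other pole.
\end{lem}

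\begin{proof}
We have $\theta_0=1$ and $\theta_{n+1}=\partial_w\theta_n+\xi\theta_n$, while $\partial_w$ sends $X,Y,\xi$ to $2Y$, $3X^2+A$, $-X$. This gives the first claim. Hence $t\theta_n\in\Z[A,B]((t))[\xi_0]$. No negative power of $t$ occurs, because $\Theta_n$ is entire.
\end{proof}

\subsection{Auxiliary results on supersingular curves}
Let $H_D\in\Z[X]$ be the class polynomial of discriminant $-D$, with $H_D=1$ if $-D$ is not a discriminant.

\begin{lem}\label{lem:size}
For $y\ge3$, a product of distinct $H_D$ with $D\le y$ has degree $O(y^{3/2})$ and satisfies $\log\|\cdot\|\ll y^{3/2}\log y$.
\end{lem}

\begin{proof}
The roots correspond to reduced forms $(r,s,u)$ with $4ru-s^2\le y$. We have $r\le\sqrt y$, and for each $r$ there are $O(y)$ pairs $(s,u)$. The corresponding root $j$ has $\log(1+|j|)\ll\sqrt y/r$. Sum over $r$, and use $\|P\|\le\prod(1+|j|)$ for monic $P$.
\end{proof}

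Let $E_0$ be a supersingular curve over $\overline{\F}_p$ with invariant $j$. Its Gross lattice is
\[
\Lambda_j=\{2\gamma-\tr\gamma:\gamma\in\End E_0\},\qquad \langle u,u'\rangle=\tfrac12\tr(u\bar u').
\]
It has rank three and Gram determinant $4p^2$. We use Deuring's lifting theorem in the following form (see \cite[Proposition 2.7]{GZ} and \cite{EOY}). For $D<p$, the element $j$ is a root of $H_D$ modulo $p$ if and only if $\Lambda_j$ has a primitive vector $u$ with $\langle u,u\rangle=D$. The multiplicity of the root is at most half the number of such vectors. The next lemma is essentially due to Kaneko \cite{Kan}.

\begin{lem}\label{lem:Kaneko}
Let $p\ge5$ and let $j\in\F_p$ be supersingular. There are primitive vectors $u_1,u_2\in\Lambda_j$, of norms $D_1\le D_2$, such that
\[
p\le D_1D_2\le16p/3,
\]
and such that every primitive vector of norm less than $\min(D_2,p)$ equals $\pm u_1$.
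\end{lem}

\begin{proof}
A model over $\F_p$ has Frobenius $\pi$ with $\pi^2=-p$. Elements of the two-sided ideal generated by $\pi$ have trace divisible by $p$, so $\langle2\gamma-\tr\gamma,\pi\rangle=\tr(\gamma\bar\pi)\in p\Z$. Since $2\pi\in\Lambda_j$, the group $\langle\Lambda_j,\pi\rangle$ is $p\Z$ or $2p\Z$. Hence the binary lattice $\Lambda_j\cap\pi^\perp$ has Gram determinant $4p$ or $p$, and every vector of $\Lambda_j$ outside it has norm at least $p$. Take a reduced basis $u_1,u_2$ of this binary lattice.
\end{proof}

\section{Reduction to a divisibility statement}\label{sec:reduce}

From here to the end of Section \ref{sec:det}, the parameters attached to an integer $x\ge10^5$ are
\begin{equation}\label{eq:par}
m=\lceil13\sqrt x\rceil,\qquad R=8m,\qquad T=Rm=8m^2,\qquad N=xT.
\end{equation}
Note that $R<x/2$ and $x<T/3$. Let $\mathcal S$ be the set of primes counted by $\pi_E(x;a,b)$ whose norm exceeds $x/2$. The following lemma is proved in Section \ref{sec:det}.

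\begin{lem}\label{lem:key}
If $(a,b)\ne(0,0)$, there is a nonzero $\Delta\in K$ such that
\[
h(\Delta)\ll Nx(\log x+H),\qquad \ord_\p\Delta\ge\frac{Nx}{2R}\quad\text{for all }\p\in\mathcal S .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:sqrt}]
If $(a,b)=(0,0)$, no prime is counted, by Lemma \ref{lem:lift}. Otherwise, Lemma \ref{lem:key} and the product formula give
\[
\frac{Nx}{2R}\,\#\mathcal S\,\log\frac x2\le\sum_{\p\in\mathcal S}(\ord_\p\Delta)\log\mathrm N\p\le[K:\Q]\,h(\Delta).
\]
Thus $\#\mathcal S\ll[K:\Q]\sqrt x\,(1+H/\log x)$. Apply this with $x$ running over powers of $2$ and sum. The primes of bounded norm contribute $O([K:\Q])$.
\end{proof}

\section{Auxiliary functions and their order of vanishing}\label{sec:zero}

\subsection{The auxiliary space}
Put $W=E\times G$, with uniformizing coordinates $(z,w,v)$. Let $\mathcal B$ be the set of the $x$ functions
\[
g(z)=\sigma(z)^x\wp(z)^r\wp'(z)^s,\qquad r\ge0,\quad s\in\{0,1\},\quad 2r+3s\le x .
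\]
Let $\VV$ be the $K$-vector space spanned by the $N$ linearly independent power series
\begin{equation}\label{eq:basis}
g(z)\Theta_n(w,v),\qquad g\in\mathcal B,\quad 0\le n<T .
\end{equation}
For $F\in\VV$, the quotient $F/(\sigma(z)^x\sigma(w))$ is a rational function on $W$.

We use the coordinates
\[
z,\qquad u_1=w-az,\qquad u_2=v-bz,
\]
and give them the weights $1,R,R$. So an exponent $\e=(i,j,l)$ has weight $i+R(j+l)$. We write $\partial^\e$ for the corresponding derivative in these coordinates. The derivative in the first of them is the vector field $\partial_0=\partial_z+a\partial_w+b\partial_v$.

For the rest of this section, embed $K$ in $\C$. For a function $F$ holomorphic near a point $Q$, let $\nu_Q(F)$ be the least weight of an $\e$ with $\partial^\e F(Q)\ne0$. This is a valuation. For $F\in\VV$ it depends only on the image of $Q$ in $W$.

If $k$ functions of $k$ variables with positive integer weights have an isolated common zero, then
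\begin{equation}\label{eq:wb}
\text{local intersection number}\ \ge\ \frac{\text{product of the weighted orders}}{\text{product of the weights}} .
\end{equation}
This follows from the standard case of weights $1$, on replacing each variable by its power with exponent equal to its weight.

\subsection{Bounding the weighted order}

\begin{lem}\label{lem:zero}
If $(a,b)\ne(0,0)$, then $\nu_0(F)<T$ for every nonzero $F\in\VV$.
\end{lem}

\begin{proof}
Suppose that $\nu_0(F)\ge T$. For $\tau>0$, put $Z_\tau=\{Q\in W:\nu_Q(F)\ge\tau\}$.

Let $\overline G$ be the ruled surface obtained from $G$ by adding the section at infinity $C$, and let $\Phi$ be its fiber over $0$. Then $C^2=\Phi^2=0$ and $C\cdot\Phi=1$, and both curves are nef. On $E\times\overline G$, consider the nef divisor
\[
L=2x\,(0\times\overline G)+2T\,(E\times C)+E\times\Phi,\qquad L^3=24xT .
\]
By Lemma \ref{lem:theta}, products $g^\dagger(z)\Theta_n$ define sections of $L$ when $n\le2T$ and $g^\dagger$ is entire with $g^\dagger/\sigma^{2x}$ elliptic.

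For $\tau\le T$, let $\mathcal D_\tau$ be the complex span of the Taylor coefficients of weight less than $\tau$, with respect to $(z',w'-az',v'-bz')$, of the functions
\[
g^*(z-z')\,e^{w'v}\,F(z+z',w+w',v+v'),\qquad g^*\in\mathcal B .
\]
These coefficients are sections of $L$. Indeed, $g^*(z-z')g(z+z')/\sigma(z)^{2x}$ is elliptic in $z$, and
\[
e^{w'v}\Theta_n(w+w',v)=\sum_{r\ge0}\frac{w'^r}{r!}\Theta_{n+r}(w,v),\qquad \partial_v\Theta_n=n\Theta_{n-1}.
\]
By Leibniz's rule, the coefficient of exponent $\e$ is $g^*\partial^\e F/\e!$ plus a combination, with holomorphic coefficients, of derivatives of $F$ of smaller weight. The functions $g^*$ have no common zero. Therefore the common zero set of $\mathcal D_\tau$ in $W$ is $Z_\tau$, which is thus algebraic. Also
\begin{equation}\label{eq:drop}
\nu_Q(F')\ge\nu_Q(F)-\tau\qquad(F'\in\mathcal D_\tau,\ Q\in W).
\end{equation}

\smallskip
\emph{Step 1: $Z_{T/3}$ contains no surface.}
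Let $Z$ be an irreducible surface along which $F$ has multiplicity $\mu\ge1$, and let $Q$ be a general point of $Z$. If $Z$ is a fiber of $W\to E$, then $\nu_Q(F)=\mu\le x<T/3$.

Otherwise $Z$ meets a general fiber in a curve. The closure of this curve in $\overline G$ meets $C$, because $G$ contains no compact curve. The divisor of $F$ on the compactified fiber is effective of class $TC+\Phi$, and $(TC+\Phi)\cdot C=1$. Since $C$ is nef, this forces $\mu=1$. Hence $\nu_Q(F)\le R<T/3$.

We can therefore choose $F_1,F_2\in\mathcal D_{T/3}$ with no common component in $W$. Take the closure in $E\times\overline G$ of the divisor of $F_1$ on $W$, intersect it with the divisor of $F_2$, and discard the components that miss $W$. This gives an effective $1$-cycle $\mathcal Y$. As $L$ is nef,
\begin{equation}\label{eq:bez}
L\cdot\mathcal Y\le24xT .
\end{equation}

\smallskip
\emph{Step 2: $Z_{2T/3}$ contains no curve.}
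Suppose that it contains an irreducible curve $Z$, closed in $W$.

We first show that $\partial_0$ is not everywhere tangent to $Z$. If it were, $Z$ would contain the image of a line $Q+\C(1,a,b)$. The fibers of $Z\to E$ would be finite, so $(a\lambda,b\lambda)$ would be a period of $G$ for all $\lambda$ in a sublattice of finite index in the period lattice of $E$. The line would then project to a compact curve in $G$, since $(a,b)\ne(0,0)$. This is impossible.

So one of $u_1,u_2$ is locally nonconstant on $Z$. At a general point of $Z$, a level surface of this coordinate is transversal to $Z$, and its two remaining coordinates have weights $1$ and $R$. The multiplicity of $Z$ in $\mathcal Y$ is the intersection number of $F_1$ and $F_2$ on this surface. By \eqref{eq:drop} and \eqref{eq:wb}, it is at least $T^2/(9R)$.

Next, $L\cdot\overline Z\ge2x$. This is clear if $Z$ dominates $E$. Otherwise $\overline Z$ lies in a fiber and meets $C$, so $L\cdot\overline Z\ge2T$. Now \eqref{eq:bez} gives $2xT^2/(9R)\le24xT$. This says $m\le108$, contrary to \eqref{eq:par}.

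\smallskip
\emph{Step 3: conclusion.}
By Step 2, some $F_3\in\mathcal D_{2T/3}$ vanishes on no component of $\mathcal Y$. By \eqref{eq:bez}, the intersection number of $F_1,F_2,F_3$ at the origin is at most $24xT$. By \eqref{eq:drop} and \eqref{eq:wb}, it is at least
\[
\frac{(2T/3)^2(T/3)}{R^2}=\frac{4m^2T}{27}.
\]
Hence $m^2\le162x$, whereas $m^2\ge169x$.
\end{proof}

\section{Divisibility of leading coefficients}\label{sec:div}

Order the exponents by weight, breaking ties in a fixed way. A nonzero $F\in\VV$, expanded in $z,u_1,u_2$, has a first exponent with nonzero coefficient. We call it the \emph{leading exponent} of $F$, and write $c(F)$ for its coefficient.

Fix $\p\in\mathcal S$, of norm $p$. Let $\OO$ be the local ring of $K$ at $\p$, let $\varpi$ be a uniformizer, and let $\VV_\OO$ be the $\OO$-span of \eqref{eq:basis}.

\begin{lem}\label{lem:div}
If a nonzero $F\in\VV_\OO$ has leading exponent $(i_0,j_0,l_0)$, then
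\[
\ord_\p c(F)\ge\max\Big(0,\frac{i_0-2x}{R}\Big).
\]
\end{lem}

\begin{proof}
Regard $W$ as a smooth scheme over $\OO$. Let $\mathcal L$ be the pullback to $W$ of the line bundle $\OO_E(x\cdot0)\boxtimes\OO_E(0)$ on $E\times E$. By Lemma \ref{lem:theta}, $F^{\rm alg}=F/(\sigma(z)^x\sigma(w))$ is a section of $\mathcal L$ over $\OO$.

Let $\Gamma$ be the graph of the map $\phi$ of Lemma \ref{lem:lift}. It is a complete smooth curve in the special fiber of $W$, and
\begin{equation}\label{eq:deg}
\deg\mathcal L|_\Gamma=x+p\le2x .
\end{equation}
Let $I$ be the ideal sheaf of $\Gamma$ in $W$; it contains $\varpi$. The conormal bundle of $\Gamma$ in the special fiber is $\phi^*\Omega^1_G$, which is trivial. The bundle $I/I^2$ is an extension of it by the trivial line bundle generated by $\varpi$. Hence each $I^r/I^{r+1}=\mathrm{Sym}^r(I/I^2)$ has a filtration whose quotients are trivial line bundles. By \eqref{eq:deg}, a nonzero section of $\mathcal L\otimes I^r/I^{r+1}$ therefore vanishes to order at most $2x$ at any point of $\Gamma$.

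We next choose integral coordinates. The completion of $W$ along its origin has coordinate ring $\OO[[t_1,t_2,\xi_0]]$, where subscripts $1$ and $2$ refer to the two copies of $E$. The forms
\[
du_1=\omega_2-a\omega_1,\qquad du_2=\kappa-b\omega_1
\]
have coefficients in this ring. So the sum $U_k$ of the terms of $u_k$ of total degree less than $p$ is integral. By Lemma \ref{lem:lift} and the definition of $\mathcal S$, both forms restrict to zero on $\Gamma$. Thus $dU_k|_\Gamma$ is divisible by $t_1^{p-1}$, and $U_k|_\Gamma\in t_1^p\F_p[[t_1]]$. Subtracting from $U_k$ an element of $t_1^p\OO[[t_1]]$, we arrange that $U_k|_\Gamma=0$.

Now $(t_1,U_1,U_2)$ is a system of formal coordinates over $\OO$ in which $I=(\varpi,U_1,U_2)$. Each $U_k-u_k$ has only terms of total degree at least $p>R$, and $t_1=z+O(z^2)$. Hence
\[
t_1^iU_1^jU_2^l=z^iu_1^ju_2^l+(\text{terms of larger weight}).
\]
Write
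\[
t_1^xt_2F^{\rm alg}=\sum c_{ijl}\,t_1^iU_1^jU_2^l,\qquad c_{ijl}\in\OO .
\]
The left side is $F$ times a power series with constant term $1$. It follows that $c_{i_0j_0l_0}=c(F)$, and that $c_{ijl}=0$ whenever $(i,j,l)$ has smaller weight than $(i_0,j_0,l_0)$. In particular $c(F)\in\OO$.

Let $r$ be the largest integer such that $F^{\rm alg}$ is a section of $I^r\mathcal L$. Then
\begin{equation}\label{eq:r}
\ord_\p c_{ijl}+j+l\ge r\qquad\text{for all }i,j,l .
\end{equation}
The image of $F^{\rm alg}$ in $\mathcal L\otimes I^r/I^{r+1}$ is nonzero. Its order at the origin is the least $i$ for which equality occurs in \eqref{eq:r}, and this order is at most $2x$. So some nonzero $c_{ijl}$ has $i\le2x$ and $j+l\le r$. Comparing weights gives
\[
i_0+R(j_0+l_0)\le2x+Rr .
\]
By \eqref{eq:r}, we conclude that $\ord_\p c(F)\ge r-j_0-l_0\ge(i_0-2x)/R$.
\end{proof}

\section{Implementing the determinant method}\label{sec:det}

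\subsection{Proof of Lemma \ref{lem:key}}
Let $\mathcal E$ be the set of leading exponents of nonzero elements of $\VV$. By Gaussian elimination, $\#\mathcal E=N$ and
\[
\Delta=\det\big(\partial^\e F(0)\big)\ne0,
\]
where $\e$ runs over $\mathcal E$ and $F$ over the basis \eqref{eq:basis}. By Lemma \ref{lem:zero}, every $\e\in\mathcal E$ has weight less than $T$.

We first bound the height. The identities
\[
\sigma^2\wp=\sigma'^2-\sigma\sigma'',\qquad \sigma^3\wp'=-\sigma^2\sigma'''+3\sigma\sigma'\sigma''-2\sigma'^3
\]
show that each function \eqref{eq:basis} is an integer polynomial in $v$ and the derivatives of $\sigma(z)$ and $\sigma(w)$, each term involving at most $x+T$ differentiations. So each entry of the determinant is the value of an integer polynomial in $A,B,a,b$ of degree $O(x)$.

To bound the coefficients of this polynomial, let $A,B,a,b$ range over the unit circle. On the polydisc $|z|,|u_1|,|u_2|\le1$ we have $|g|\le e^{O(x)}$ and, by Cauchy's inequality, $|\Theta_n|\ll n!$. A second use of Cauchy's inequality bounds the polynomial, and hence its coefficients, by $e^{O(x)}(T!)^2=x^{O(x)}$.

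Therefore $\Delta=P(A,B,a,b)$ for an integer polynomial $P$ with $\deg P\ll Nx$ and $\log\|P\|\ll Nx\log x$. This gives
\[
h(\Delta)\le\log\|P\|+H\deg P\ll Nx(\log x+H).
\]

Now let $\p\in\mathcal S$. For $\e\in\mathcal E$, the elements of $\VV_\OO$ whose coefficients before $\e$ all vanish form a saturated submodule. These submodules make up a complete flag. So $\VV_\OO$ has a basis $(F_\e)_{\e\in\mathcal E}$ in which $F_\e$ has leading exponent $\e$. In this basis the matrix is triangular, with diagonal entries $\e!\,c(F_\e)$. The change of basis multiplies $\Delta$ by a unit, so Lemma \ref{lem:div} gives
\[
\ord_\p\Delta\ge\sum_{(i,j,l)\in\mathcal E}\max\Big(0,\frac{i-2x}{R}\Big).
\]
Every $(i,j,l)\in\mathcal E$ has $j,l<m$. Hence at most $(3x+1)m^2\le N/2$ of them have $i\le3x$. Each of the others contributes at least $x/R$, so $\ord_\p\Delta\ge Nx/(2R)$. \qed

\subsection{Proof of Corollary \ref{cor:fact}}
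We may assume that $c\ne0$, and that $p\ge5$ divides neither its numerator nor its denominator. Take $E:Y^2=X^3+X$, put $r=\lfloor p/4\rfloor$, and suppose that $r!\equiv c\pmod p$.

If $p=4r+3$, then $(2r+1)!\equiv\pm1$ by Wilson's theorem, and $r+1\equiv1/4$. So $\alpha_p=0$ and
\[
\beta_p\equiv\binom{2r+1}{r}\equiv\pm\frac4{c^2}\pmod p .
\]
Theorem \ref{thm:sqrt} bounds the number of these primes by $O_c(\sqrt x)$.

If $p=4r+1$, then $a_p\equiv\binom{2r}{r}$ and $((2r)!)^2\equiv-1$. So $p$ divides the numerator of $c^4a_p^2+1$, a positive integer of size $O_c(x)$. There are $O(\sqrt x)$ possible values of $a_p$, and each accounts for $O_c(1)$ primes $p>\sqrt x$. \qed

\section{Proof of Theorems \ref{thm:upper} and \ref{thm:lower}}\label{sec:ss}

\subsection{Proof of Theorem \ref{thm:upper}}
Put $P=\prod_{D\le3\sqrt x}H_D$. Since $E$ has no CM, $P(j_E)\ne0$. Let $\p$ be counted by $\pi_E(x,0)$, with norm $p>\max(5,\sqrt x)$. Lemma \ref{lem:Kaneko}, applied to $j_E \bmod \p$, gives $D_1\le4\sqrt{p/3}<p$. So $\ord_\p P(j_E)\ge1$ by the lifting theorem. By Lemma \ref{lem:size},
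\[
\sum_\p\log p\le[K:\Q]\,h(P(j_E))\ll[K:\Q]\,x^{3/4}\big(\log x+h(j_E)\big).
\]
The remaining primes number $O([K:\Q]\sqrt x)$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
The polynomials
\[
P_1=\prod_{D\le\sqrt x/2}H_D,\qquad P_2=\prod_{\sqrt x/2<D\le22\sqrt x}H_D
\]
are monic and coprime. We first show that they share many roots modulo primes.

\begin{lem}\label{lem:pairs}
For large $x$, there are $\gg x^{3/2}/(\log x)^2$ pairs $(p,j)$ with the following properties. The prime $p$ lies in $(x/2,x]$, the element $j\in\F_p\setminus\{0,1728\}$ is supersingular, and $j$ is a simple root of $P_1$ and a root of $P_2$ modulo $p$.
\end{lem}

\begin{proof}
Let $\ell$ run over the primes $\ell\equiv3\pmod4$ in $(\sqrt x/4,\sqrt x/2]$, and $p$ over the primes in $(x/2,x]$. The large sieve for primitive characters gives $\sum_\ell|\sum_p(\frac p\ell)|^2\ll x^2$. Hence $\sum_{\ell,p}(\frac p\ell)\ll x^{5/4}$, and $\gg x^{3/2}/(\log x)^2$ pairs $(\ell,p)$ have $(\frac p\ell)=-1$.

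For such a pair, $p$ is inert in $\Q(\sqrt{-\ell})$. So the roots of $H_\ell$ modulo $p$ are supersingular, and lie in $\F_{p^2}$. The degree of $H_\ell$ is odd by genus theory, so one root $j$ lies in $\F_p$.

The lattice $\Lambda_j$ has a primitive vector of norm $\ell$. In Lemma \ref{lem:Kaneko} we have $D_2\ge\sqrt p>\sqrt x/2$. So $\pm u_1$ are the only primitive vectors of norm at most $\sqrt x/2$, and $D_1=\ell$. It follows that $j$ is a simple root of $P_1$ and that $(p,j)$ determines $\ell$. Also $j$ is not a root of $H_3=X$ or $H_4=X-1728$. Finally $D_2\le16p/(3\ell)<22\sqrt x$, so $j$ is a root of $P_2$.
\end{proof}

We now build one irreducible polynomial through at least half of these pairs. Let $d_k=\deg P_k$. By Lemma \ref{lem:size},
\[
d_k\ll x^{3/4},\qquad \log\|P_k\|\ll x^{3/4}\log x .
\]
The resultant of $P_1$ and $P_2$ is therefore a nonzero integer of logarithmic size $O(x^{3/2}\log x)$. Choose a prime $q\in(x,x^2]$ that does not divide it. Put $n=\lceil C_0x^{3/4}\log x\rceil$, with $C_0$ a large absolute constant, so that $n>d_1+d_2$.

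The polynomial $P_2$ is invertible modulo $(q^2,P_1)$. So there is $M_2$ of degree less than $d_1$ with $M_2P_2\equiv X^n-q$ modulo $(q^2,P_1)$. Dividing by $P_1$, we find a monic $M_1$ of degree $n-d_1$ with
\[
M_1P_1+M_2P_2\equiv X^n-q\pmod{q^2}.
\]
Take the coefficients of $M_1$ and $M_2$ in $[0,q^2)$. Both polynomials
\[
J_s=(M_1+sq^2)P_1+M_2P_2,\qquad s\in\{0,1\},
\]
are monic of degree $n$ and Eisenstein at $q$. Both vanish at every pair $(p,j)$ of Lemma \ref{lem:pairs}. Their difference $q^2P_1$ has a simple root there, so at least one of them has a simple root there. Choose $J\in\{J_0,J_1\}$ that has a simple root at half or more of the pairs.

Let $\vartheta$ be a root of $J$. Put $K=\Q(\vartheta)$, a field of degree $n$, and let
\[
E:\ Y^2=X^3+3\vartheta(1728-\vartheta)X+2\vartheta(1728-\vartheta)^2 .
\]
Then $j_E=\vartheta$. If $C_0$ is large enough, $h(\vartheta)\le n^{-1}\log\|J\|\le1$.

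The curve $E$ has no CM. Suppose that it had CM by an order of conductor $c$. If $q\nmid c$, then $q$ has ramification index at most $2$ in the ring class field, whereas $q$ is totally ramified in its subfield $K$. If $q\mid c$, the class number formula for orders gives $n\ge(q-1)/3$, whereas $q>x$. Both cases are impossible for large $x$.

By Hensel's lemma, each simple root $j\in\F_p$ of $J$ gives a prime $\p$ of $K$ of norm $p$ with $\vartheta\equiv j\pmod\p$. Distinct pairs give distinct primes. Since $j\ne0,1728$, the curve $E$ has good reduction at $\p$. The reduction is supersingular over $\F_p$, so $a_\p=0$. Therefore
\[
\pi_E(x,0)\gg\frac{x^{3/2}}{(\log x)^2}\gg n\,\frac{x^{3/4}}{(\log x)^3}.
\]
This completes the proof. \qed

\end{document}
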